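\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{known}{\bf Theorem}
\newtheorem{main}{\bf Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{proposition}[lemma]{\bf Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\cS{\mathcal{S}}

\begin{document}

\title{A short proof of the convexity of mean convex $[\varphi,\vec{e}_{3}]$-minimal surfaces in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the convexity theorem of Mart\'inez, Mart\'inez-Trivi\~no and dos Santos for mean convex properly embedded $[\varphi,\vec{e}_{3}]$-minimal surfaces in $\R^3$. The proof applies the second derivative test to one function on a ball. It uses no stability, area or curvature estimates, no limit surfaces and no Omori-Yau principle. It also shows that the hypotheses on embeddedness, on the genus, on the Gauss curvature and on the expansion of $\varphi$ at infinity are unnecessary. The same computation gives an explicit curvature bound and, with the intrinsic distance in place of the Euclidean one, the Spruck-Xiao theorem for complete translating solitons.
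\end{abstract}

\section{Introduction.}

Let $\varphi:\R\to\R$ be a smooth function, regarded as a function of the height in $\R^3$. An oriented surface $\Sigma$ is \textit{$[\varphi,\vec{e}_{3}]$-minimal} if it is stationary for the weighted area $\int_\Sigma e^{\varphi}\,d\Sigma$. Such surfaces model heavy membranes at rest under a vertical force, and for $\varphi(z)=z$ they are the translating solitons of the mean curvature flow.

We write $N$ for the Gauss map, $\cS=\langle dN(\cdot),\cdot\rangle$ for the second fundamental form and $k_1\le k_2$ for its eigenvalues, and we put $H=k_1+k_2$ and $K=k_1k_2$. In terms of the height $\mu=\langle p,\vec e_3\rangle$ and the angle function $\eta=\langle N,\vec e_3\rangle$, the Euler-Lagrange equation is
\begin{equation}\label{eq}
H=-\dot\varphi\,\eta .
\end{equation}
On $\Sigma$, the derivatives $\dot\varphi,\ddot\varphi,\dddot\varphi$ are always evaluated at $\mu$. We call $\Sigma$ \textit{mean convex} if $H\le0$ and \textit{convex} if $K\geq0$.

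Our surfaces are connected, have no boundary and lie in $\R^3_\alpha=\{x_3>\alpha\}$, where $-\infty\le\alpha<+\infty$ and
\begin{equation}\label{c1}
\dot\varphi>0,\qquad \ddot\varphi\ge0\qquad\text{on }]\alpha,+\infty[.
\end{equation}
As in \cite[Section 5]{MMS}, \textit{proper} means proper in $\R^3$, so proper surfaces are complete.

\medskip

In 2017, Spruck and Xiao \cite{SX} proved that complete two-sided mean convex translating solitons in $\R^3$ are convex, which settled a conjecture of Wang \cite{Wang}. Hoffman, Ilmanen, Mart\'in and White \cite[Section 6]{HIMW} later shortened the argument, and Xie and Yu \cite{XY} adapted it to $2$-convex solitons in higher dimensions. These proofs start from a curvature bound, apply the Omori-Yau maximum principle to a quotient of curvatures, and examine a limit of translated surfaces. In 2020, Mart\'inez, Mart\'inez-Trivi\~no and dos Santos carried this scheme over to weights with an expansion
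\begin{equation}\label{c2}
\dot\varphi(z)=\Lambda z+\beta+\sum_{i\ge1}c_iz^{-i}\qquad\text{for large }z,
\end{equation}
where either $\Lambda>0$, or $\Lambda=0$ and $\beta>0$. Their main result is the following.

\begin{known}[{\cite[Theorem B]{MMS}, \cite{MMSc}}]\label{old}
Assume \eqref{c1}, \eqref{c2} and $\dddot\varphi\le0$ on $]\alpha,+\infty[$. A mean convex properly embedded $[\varphi,\vec e_3]$-minimal surface in $\R^3_\alpha$ of locally bounded genus is convex exactly when $\Lambda K$ has a lower bound.
\end{known}

They first obtain a curvature estimate \cite[Theorem A]{MMS} from stability, area bounds, a compactness theorem and a blow-up analysis. They then run four Omori-Yau arguments, according to whether $\Lambda$ vanishes and whether $k_2/\eta$ is bounded above.

In this paper one local inequality, Proposition \ref{local}, replaces all of these steps. It has two consequences, neither of which depends on the other.

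\begin{main}\label{A}
Assume \eqref{c1}, and let $L,M\ge0$ be constants with $\ddot\varphi\le L$ and $\dddot\varphi\le M$ on $]\alpha,+\infty[$. Then every mean convex properly immersed $[\varphi,\vec e_3]$-minimal surface in $\R^3_\alpha$ satisfies
$$|\cS|\le\eta\,\big(5\dot\varphi+88\,L^{1/2}+12\,M^{1/3}\big).$$
\end{main}

\begin{main}\label{B}
Assume \eqref{c1} and $\dddot\varphi\le0$ on $]\alpha,+\infty[$. Then every mean convex $[\varphi,\vec e_3]$-minimal immersion in $\R^3_\alpha$ that is proper, or merely complete, is convex.
\end{main}

Theorem \ref{B} contains Theorem \ref{old}: it gives $K\ge0$, hence also $\Lambda K\ge0$, so both sides of the equivalence always hold. For $\varphi(z)=z$ and $\alpha=-\infty$ it is the theorem of Spruck and Xiao, which we do not use.

The idea is as follows. Where $w=k_2/\eta$ is positive, the Codazzi equations give a lower bound for $\Delta w$ whose leading term is at least $w^3(1-\eta^2)$. A cubic term is strong enough to absorb the errors from a cut-off function, so no previous bound on $w$ is needed. This term vanishes where the tangent plane is horizontal, but at those points $-\Delta\eta=|\cS|^2$. We therefore maximize $we^{-\varepsilon\eta}$, times a cut-off, instead of $w$.

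Several ingredients are known. The quotient $k_2/\eta$ and its equation come from \cite{MMS,MMSc}, following \cite{SX}. The comparison of the Codazzi term with $\nabla\eta$ is made in \cite{SX,HIMW,MMS} along Omori-Yau sequences, whereas we make it at every point. Multiplying a curvature by a function of the angle and by a cut-off is the method of Ecker and Huisken \cite{EH}, which Guang and Zhu \cite{GZ} applied to mean convex self-shrinkers. For minimal graphs, Li and Wu \cite[Lemma 2.1]{LW} meet the same factor $1-\eta^2$ and compensate for it with a small multiple of $\eta^2$, within an argument based on stable curvature estimates and the Omori-Yau principle.

Section 2 derives the differential inequalities for $w$ and $\eta$. Section 3 contains the local inequality and the proof of Theorem \ref{A}. Theorem \ref{B} is proved in Section 4.

\section{Basic equations of $[\varphi,\vec{e}_{3}]$-minimal surfaces.}

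Let $\Sigma$ be a mean convex $[\varphi,\vec e_3]$-minimal immersion in $\R^3_\alpha$, with $\varphi$ satisfying \eqref{c1}. We identify $\cS$ with $dN$ and put $\Delta^\varphi=\Delta+\dot\varphi\langle\nabla\mu,\nabla\,\cdot\,\rangle$. We use two classical facts about surfaces in $\R^3$: the Codazzi equations, which say that $\nabla\cS$ is totally symmetric, and Simons' identity \cite{Simons},
\begin{equation}\label{simons}
\Delta\cS=\nabla^2H+H\cS^2-|\cS|^2\cS .
\end{equation}
Away from umbilics, let $\{v_1,v_2\}$ be a local orthonormal frame with $\cS v_i=k_iv_i$, and write $\mu_i=\langle\nabla\mu,v_i\rangle$.

\begin{lemma}\label{identities}
On $\Sigma$ we have $\nabla\eta=\cS\nabla\mu$ and
\begin{equation}\label{eta}
\Delta^\varphi\eta+|\cS|^2\eta=-\ddot\varphi\,\eta\,|\nabla\mu|^2 .
\end{equation}
Away from umbilics, with $Q^2=v_1(k_2)^2+v_2(k_1)^2$,
\begin{equation}\label{k2}
\Delta^\varphi k_2+|\cS|^2k_2=-\dddot\varphi\,\eta\,\mu_2^2+\ddot\varphi\,k_2\,(\eta^2-2\mu_2^2)+\frac{2Q^2}{k_2-k_1}.
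\end{equation}
\end{lemma}

\begin{proof}
Differentiating $\vec e_3=\nabla\mu+\eta N$ gives $\nabla\eta=\cS\nabla\mu$ and $\nabla^2\mu=-\eta\cS$. By Codazzi, $\nabla^2\eta=\nabla_{\nabla\mu}\cS-\eta\cS^2$. Taking the trace and using \eqref{eq} gives \eqref{eta}. Differentiating \eqref{eq} twice and inserting the result in \eqref{simons}, we get
\begin{equation}\label{tensor}
\Delta\cS+\dot\varphi\,\nabla_{\nabla\mu}\cS+|\cS|^2\cS
=-\dddot\varphi\,\eta\,d\mu\otimes d\mu+\ddot\varphi\,\big(\eta^2\cS-d\mu\otimes d\eta-d\eta\otimes d\mu\big).
\end{equation}
Next, differentiating $\cS v_i=k_iv_i$ along a vector $X$ shows that
$$X(k_i)=(\nabla_X\cS)(v_i,v_i),\qquad \nabla_Xv_2=\frac{(\nabla_X\cS)(v_1,v_2)}{k_2-k_1}\,v_1 .$$
Hence
$$\Delta k_2=(\Delta\cS)(v_2,v_2)+\frac{2}{k_2-k_1}\sum_{i=1}^2\big((\nabla_{v_i}\cS)(v_1,v_2)\big)^2,$$
and the sum equals $Q^2$ by Codazzi. To obtain \eqref{k2}, evaluate \eqref{tensor} on $(v_2,v_2)$ and use $v_2(\eta)=k_2\mu_2$.
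\end{proof}

Mean convexity says that $\eta\ge0$, so $\Delta^\varphi\eta\le0$ by \eqref{eta}. By the strong maximum principle, either $\eta\equiv0$ or $\eta>0$. In the first case $\cS$ is trace free and annihilates the unit vector $\nabla\mu$, so $\cS\equiv0$ and both theorems are trivial. \textit{From now on we assume $\eta>0$}, and we set
$$w=\frac{k_2}{\eta},\qquad a=-\frac{k_1}{\eta}=\dot\varphi+w,\qquad t=|\nabla\mu|=\sqrt{1-\eta^2}.$$
The function $w$ is continuous, and $\Omega^+=\{w>0\}$ is exactly the set where $K<0$. On $\Omega^+$ there are no umbilics, $w$ is smooth, and $a\ge\max\{\dot\varphi,w\}$.

\begin{lemma}\label{inequalities}
On $\Omega^+$ we have
\begin{gather}
|\nabla\eta|\le at,\qquad \Delta\eta\le a^2(3t^2-1),\label{ineta}\\
\Delta w\ \ge\ aw^2t^2+\ddot\varphi\,w-\dddot\varphi\,\mu_2^2-at\,|\nabla w|.\label{inw}
\end{gather}
\end{lemma}

\begin{proof}
The identity $\nabla\eta=\cS\nabla\mu$ reads
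\begin{equation}\label{grad}
\nabla\eta=\eta\,(-a\mu_1v_1+w\mu_2v_2),
\end{equation}
so $|\nabla\eta|\le at$. Then \eqref{eta} gives $\Delta\eta\le\dot\varphi\,t\,|\nabla\eta|-\eta k_1^2\le a^2(t^2-\eta^3)$. Since $\eta^3\ge\eta^4\ge1-2t^2$, we obtain \eqref{ineta}.

Put $s=a+w$ and $\xi=-\mu_1v_1+\mu_2v_2$, so that $k_2-k_1=\eta s$ and $|\xi|=t$. From \eqref{grad} and $\dot\varphi=a-w$ we have $\dot\varphi\nabla\mu+2\nabla\eta/\eta=s\,\xi$. The quotient rule and Lemma \ref{identities} therefore give
\begin{equation}\label{eqw}
\Delta w+s\langle\xi,\nabla w\rangle=\frac{\eta\Delta^\varphi k_2-k_2\Delta^\varphi\eta}{\eta^2}
=-\dddot\varphi\,\mu_2^2+\ddot\varphi\,w\,(1-2\mu_2^2)+\frac{2Q^2}{s\,\eta^2}.
\end{equation}
Differentiating $k_2=\eta w$ and $-k_1=\eta(\dot\varphi+w)$ with the help of \eqref{grad},
$$\frac{v_1(k_2)}{\eta}=v_1(w)-aw\mu_1,\qquad -\frac{v_2(k_1)}{\eta}=v_2(w)+\ddot\varphi\,\mu_2+aw\mu_2 .$$
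Consequently,
$$\frac{Q^2}{\eta^2}=\big|aw\,\xi+(\nabla w+\ddot\varphi\,\mu_2v_2)\big|^2\ge a^2w^2t^2+2aw\big(\langle\xi,\nabla w\rangle+\ddot\varphi\,\mu_2^2\big).$$
We substitute this in \eqref{eqw} and use $s^2-4aw=\dot\varphi^2$:
$$\Delta w\ge\frac{2a}{s}\,aw^2t^2+\ddot\varphi\,w+2\Big(\frac{2a}{s}-1\Big)\ddot\varphi\,w\mu_2^2-\dddot\varphi\,\mu_2^2-\frac{\dot\varphi^2}{s}\langle\xi,\nabla w\rangle .$$
As $2a/s\ge1$, $\ddot\varphi\ge0$ and $\dot\varphi^2/s\le a$, this proves \eqref{inw}.
\end{proof}

\section{A local inequality and the curvature bound.}

We keep the assumptions and the notation of Section 2.

\begin{proposition}\label{local}
Suppose that $\Sigma$ is proper and that $\dddot\varphi\le M$ on $]\alpha,+\infty[$, with $M\ge0$. Let $p_0\in\Omega^+$, write $w(p_0)=2\lambda$, take any $R\ge4/\lambda$ and put $F=\dot\varphi(\mu(p_0)+R)$. Then there is a point $q\in\Omega^+$ at which $a\ge\lambda$ and
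\begin{equation}\label{key}
\frac{\lambda\,a^2}{6(\lambda+F)}+\ddot\varphi\ \le\ \frac M\lambda+\frac{20\,a^{3/2}}{R\sqrt\lambda}.
\end{equation}
\end{proposition}

\begin{proof}
On the compact set $\{p\in\Sigma:|p-p_0|\le R\}$, where $\dot\varphi\le F$, consider
$$G=w\,e^{-\varepsilon\eta}\,\zeta^2,\qquad \zeta=1-\frac{|p-p_0|^2}{R^2},\qquad \varepsilon=\frac{\lambda}{6(\lambda+F)}<\frac16 .$$
Let $q$ be a maximum point of $G$. From here on, everything is evaluated at $q$. We have
$$w\zeta^2\ge G(q)\ge G(p_0)\ge2\lambda e^{-1/6}\ge\lambda .$$
Thus $\zeta>0$ and $a\ge w\ge\lambda$, and $G$ is smooth and positive near $q$. Since $a/w\le1+F/\lambda$ and $\zeta^{-2}\le a/\lambda$, we also have
\begin{equation}\label{small}
6\varepsilon a\le w,\qquad b:=\frac{4}{R\zeta}\le\frac4R\sqrt{\frac a\lambda}\le a .
\end{equation}
From $\Delta p=-HN$, $|H|\le a$ and $4/R\le a$ we get
\begin{equation}\label{cutoff}
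|\nabla\zeta|\le\frac2R,\qquad -\Delta\zeta\le\frac4{R^2}+\frac{2a}R\le\frac{3a}{R}.
\end{equation}
Hence $|\nabla\log\zeta^2|\le b$ and $-\Delta\log\zeta^2\le\frac32ab+\frac12b^2\le2ab$.

Let $u=\log w$. By \eqref{ineta}, the conditions $\nabla\log G=0$ and $\Delta\log G\le0$ give
$$|\nabla u|\le\varepsilon at+b,\qquad \Delta u\le\varepsilon a^2(3t^2-1)+2ab .$$
The first of these implies $at|\nabla u|\le\varepsilon a^2t^2+ab$ and $|\nabla u|^2\le2\varepsilon a^2t^2+2ab$. So \eqref{inw}, divided by $w$, yields
\begin{align*}
\Delta u&\ge awt^2+\ddot\varphi-\frac M\lambda-at|\nabla u|-|\nabla u|^2\\
&\ge awt^2+\ddot\varphi-\frac M\lambda-3\varepsilon a^2t^2-3ab .
\end{align*}
Comparing the two bounds for $\Delta u$, we find
$$\varepsilon a^2+\ddot\varphi+at^2\,(w-6\varepsilon a)\le\frac M\lambda+5ab .$$
By \eqref{small}, this implies \eqref{key}.
\end{proof}

\subsection*{{\sc Proof of Theorem A}}

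Outside $\Omega^+$ both principal curvatures are non positive, so $|\cS|\le|H|=\eta\dot\varphi$. At a point $p_0$ with $w(p_0)=2\lambda>0$ we have $|\cS|\le k_2-k_1=\eta(\dot\varphi+4\lambda)$, and it remains to bound $\lambda$. Apply Proposition \ref{local} with $R=480/\lambda$.

If $\lambda\le F$, then $\lambda\le\dot\varphi(\mu(p_0))+480L/\lambda$, and so $\lambda\le\dot\varphi(\mu(p_0))+22L^{1/2}$.

If $\lambda>F$, we divide \eqref{key} by $a^2$ and use $a\ge\lambda$ to get $\frac1{12}\le M\lambda^{-3}+\frac1{24}$. Thus $\lambda\le3M^{1/3}$. In both cases the estimate follows. \hfill$\square$

\section{The convexity theorem.}

\subsection*{{\sc Proof of Theorem B for proper surfaces}}

By \eqref{c1} and $\dddot\varphi\le0$, the function $\ddot\varphi$ is non negative and non increasing. Let $\Lambda\ge0$ be its limit at $+\infty$. Then $\ddot\varphi\ge\Lambda$ on $]\alpha,+\infty[$, and $\dot\varphi(z)/z\to\Lambda$ as $z\to+\infty$.

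Suppose that $\Sigma$ is not convex, and fix $p_0$ with $w(p_0)=2\lambda>0$. For each large $R$, Proposition \ref{local} with $M=0$ gives a number $a_R\ge\lambda$ satisfying \eqref{key}. Both terms on the left of \eqref{key} are non negative, so each is bounded by the right-hand side:
\begin{equation}\label{two}
\sqrt{a_R}\le\frac{120}{\lambda^{3/2}}\cdot\frac{\lambda+\dot\varphi(\mu(p_0)+R)}{R},
\qquad\qquad
\Lambda\le\frac{20\,a_R^{3/2}}{R\sqrt\lambda}.
\end{equation}
Let $R\to+\infty$. The first inequality gives $\limsup\sqrt{a_R}\le120\,\Lambda\,\lambda^{-3/2}$. In particular $a_R$ stays bounded, so the second inequality forces $\Lambda=0$. But then $a_R\to0$, which contradicts $a_R\ge\lambda$. \hfill$\square$

\medskip

This finishes the proof of Theorem \ref{old}. The next step is needed only for immersions that are not proper.

\subsection*{{\sc Proof of Theorem B for complete surfaces}}

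It is enough to prove Proposition \ref{local} with $20$ replaced by some constant independent of $R$. Note that $L=\sup_{]\alpha,+\infty[}\ddot\varphi$ is finite. Indeed, $L=\ddot\varphi(\alpha)$ if $\alpha\in\R$, and if $\alpha=-\infty$ the positive concave function $\dot\varphi$ is constant.

We repeat the proof of Proposition \ref{local} on the compact set $\{r\le R\}$, with $\zeta=1-r^2/R^2$, where $r=d_\Sigma(p_0,\cdot)$ is the intrinsic distance. Only the smoothness of $\zeta$ at $q$ and the bounds \eqref{cutoff} need attention, and they are clear if $q=p_0$. Otherwise we use Calabi's device \cite{Calabi}.

Let $\sigma$ be a minimizing geodesic from $p_0$ to $q$, and let $q'$ be the point of $\sigma$ at distance $\ell=\min\{1,r(q)/2\}$ from $q$. As $q'$ is interior to $\sigma$, the point $q$ is not in the cut locus of $q'$. Hence $\tilde r=r(q')+d_\Sigma(q',\cdot)$ is smooth near $q$, and $\tilde r\ge r$ with equality at $q$. So $q$ remains a local maximum of $G$ when $\zeta$ is replaced by $\tilde\zeta=1-\tilde r^2/R^2$.

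Along $\sigma$ we have $\zeta\ge\zeta(q)$, so the maximality of $G(q)$ gives $w\le e^{\varepsilon}w(q)\le2w(q)$. Between $q'$ and $q$ we also have $\dot\varphi\le\dot\varphi(\mu(q))+L$. Since $K=-\eta^2w(\dot\varphi+w)$ is negative only where $w>0$, it follows that $K\ge-\kappa^2$ on this arc, where $\kappa=2a(q)+L$. The Laplacian comparison theorem (see \cite{Petersen}), which uses the curvature only along the arc, gives
$$\Delta\tilde r(q)\le\kappa\coth(\kappa\ell)\le\kappa+1/\ell .$$
Now $r(q)/\ell\le R+2$ and $4/R\le\lambda\le a$. Therefore, at $q$,
$$|\nabla\tilde\zeta|\le\frac2R,\qquad -\Delta\tilde\zeta\le\frac6{R^2}+\frac{2(\kappa+1)}{R}\le\frac{c\,a}{R},\qquad c=6+\frac{2(L+1)}{\lambda}.$$
This is \eqref{cutoff} with $c$ in place of $3$. The rest of the proof is unchanged and gives \eqref{key} with $2c+14$ in place of $20$. \hfill$\square$

\subsubsection*{Two remaining questions}

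It is asked in \cite{MMS} whether entire $[\varphi,\vec e_3]$-minimal vertical graphs are convex under \eqref{c1} and \eqref{c2}. An entire graph in $\R^3_\alpha$ is proper and mean convex, so Theorem \ref{B} answers this affirmatively when $\dddot\varphi\le0$. Our argument does not decide the question without that sign condition.

The second question concerns \cite[Theorem A]{MMS}, which plays no role in our proof of convexity. It states that $|\cS|/\dot\varphi$ is bounded under the hypotheses of Theorem \ref{old}, with no sign condition on $\dddot\varphi$. For $\alpha\in\R$, condition \eqref{c2} makes $\ddot\varphi$ and $\dddot\varphi$ bounded on $]\alpha,+\infty[$, so Theorem \ref{A} gives $|\cS|\le C\eta\,(1+\dot\varphi)$. Thus $|\cS|$ is bounded if $\Lambda=0$, and grows at most linearly with the height if $\Lambda>0$. The quotient $|\cS|/\dot\varphi$ is bounded whenever $\inf_\Sigma\dot\varphi>0$, and by Theorem \ref{B} it is at most $1$ whenever $\dddot\varphi\le0$. We do not bound it in the remaining case, where $\dot\varphi(\alpha)=0$, $\inf_\Sigma\mu=\alpha$ and $\dddot\varphi$ is positive somewhere. The blow-up argument in the arXiv version of \cite{MMS} treats only sequences with $|\cS|\to+\infty$, so it does not seem to cover this case either.

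\end{document}
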